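# A short proof of the strict convexity of Brenier–McCann potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli and Jhaveri proved that the potential of the monotone transport between two locally doubling measures is strictly convex when the target is convex, with no boundedness assumption on either domain. We give a short proof with no case distinctions. It compares a sublevel set of the potential with a sublevel set of its Legendre transform. It uses no exposed points, no renormalization of sections, no Alexandrov-type estimate and no mass balance formula.

## 1. Introduction

A measure $\lambda$ on $\mathbb R^n$ is *locally doubling* if for every ball there is a constant $C\ge1$ such that
$$\lambda(\mathcal E)\le C\,\lambda(\tfrac12\mathcal E)$$
for all ellipsoids $\mathcal E$ contained in that ball and centered in $\operatorname{spt}\lambda$. Here $\frac12\mathcal E$ is the dilation of $\mathcal E$ by $\frac12$ about its center.

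A *potential* from a probability measure $\mu$ to a probability measure $\nu$ is a convex function $u:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ that is differentiable $\mu$-a.e. and satisfies $(\nabla u)_\#\mu=\nu$. By the work of Brenier [1] and McCann [9], a potential exists whenever $\mu$ vanishes on Lipschitz hypersurfaces.

**Theorem.** *Let $\mu,\nu$ be locally doubling probability measures on $\mathbb R^n$. Let $X,Y$ be open sets with $X\subset\operatorname{spt}\mu$ and $\operatorname{spt}\nu=\overline Y$, and suppose that $Y$ is convex. Then every potential $u$ from $\mu$ to $\nu$ is finite and strictly convex in $X$. That is, an affine function supporting $u$ at a point of $X$ agrees with $u$ at no other point of $\mathbb R^n$.*

This is the main theorem of Figalli and Jhaveri [6, Theorem 1.2]. They also assume that both measures vanish on Lipschitz hypersurfaces, which we do not need once $u$ is given.

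In [6] the support conditions are expressed by saying that $\mu$ and $\nu$ are "concentrated on" $X$ and $Y$. We have written out the meaning used in their proof, where Case 2 applies doubling at points of $X$ and Case 3 uses $\operatorname{spt}\nu=\overline Y$. The conditions $\mu(X)=\nu(Y)=1$ alone would not suffice: take $X=Y=\mathbb R$, let $\mu=\nu$ be uniform on $(0,1)$, and extend $x^2/2$ affinely outside $(0,1)$.

### Previous results

Caffarelli [3], building on [2], proved strict convexity for bounded domains and densities bounded away from zero and infinity. Cordero-Erausquin and Figalli [5] treated unbounded domains, under local bounds on the densities, when $n=2$, or $X=\mathbb R^n$, or $Y$ is bounded, or $X$ is locally uniformly convex. Jhaveri and Savin [7] developed the regularity theory for doubling measures on bounded convex domains.

To my knowledge, the only previous proof of the full theorem is the one in [6]. It uses a minimal extension of $u$, the inclusion $\partial u(\mathbb R^n)\subset\overline Y$, and the mass balance formula $\mu(E)=\nu(\partial u(E))$. It has four cases, according to whether the contact set has an exposed point and where that point lies. In the two main cases the potential is tilted, its sections are renormalized, and the cone construction from Alexandrov's estimate is combined with a counting argument. To stay in a region where doubling applies, one of these cases needs a truncated transport problem and the other needs a separate bound on the normalizing matrices.

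### What is new

The contribution of this note is the proof. Suppose that $u\ge0$ vanishes on a segment in $X$ with direction $e$. Let $A$ and $B$ be sublevel sets, of height about $h$, of $u$ and of its Legendre transform. The subgradient inequality shows that:

- $\nabla u$ sends a scaled copy of $A$ into $B\cap\{|e\cdot y|\le h\}$;
- the preimage of a scaled copy of $B$ lies in $A$.

So a fixed fraction of the mass of $B$ lies in a slab of width comparable to $h$. But for a suitable choice of origin, $B$ is much wider than this slab, and that contradicts doubling.

Two choices remove the difficulties caused by unbounded domains. First, we put the origin at a point of the contact set that maximizes $q\cdot x$, where $q$ is *a point of $Y$*. Such a maximizer always exists, and neither its uniqueness nor its location matters. Second, we cut off $A$ and $B$ by one fixed ball. The two inclusions survive this cutoff, so local doubling applies directly.

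Several ideas come from earlier work. Working at an extremity of the contact set goes back to Caffarelli [2]. The lemma in Section 2 is a variant of the passage from ellipsoids to convex sets in [7]. Step 4 is a form of the counting of disjoint sets of comparable mass in [6, 7]. Comparisons between sections of $u$ and of its Legendre transform are familiar in boundary regularity theory, where both domains are convex and strict convexity is already known; see [4, §2.2]. No result from these papers is used in the proof.

## 2. Preliminaries

A *convex body* is a compact convex set with nonempty interior. We use three textbook facts.

- **(F1)** A convex set has the same interior as its closure. The open segment from an interior point to a point of the closure lies in the interior [10, Theorems 6.1 and 6.3].
- **(F2)** In the interior of the set where it is finite, a convex function is locally Lipschitz and agrees with its lower semicontinuous envelope [10, Theorems 7.4 and 10.4].
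- **(F3)** (John [8].) For every convex body $K$ there are a point $z$ and an ellipsoid $E$ centered at $0$ with $z+E\subset K\subset z+nE$.

Doubling enters only through the following lemma.

**Lemma.** *Let $\lambda$ be locally doubling, let $D$ be a closed ball centered at $0$, and let $0<\sigma<1$. There is $c>0$ such that*
$$\lambda(K')\ge c\,\lambda(K)$$
*whenever $K\subset D$ is a convex body and $K'\subset K\cap\operatorname{spt}\lambda$ is a translate of $\sigma K$.*

*Proof.* Take $z+E\subset K'\subset z+nE$ as in (F3). Then $z\in K\cap\operatorname{spt}\lambda$ and
$$K-z\subset K-K=\sigma^{-1}(K'-K')\subset (2n/\sigma)E .$$
Fix an integer $j$ with $2^j>2n/\sigma$. Since $E\subset 2D$, the ellipsoid $z+2^jE$ lies in the ball $(2^{j+1}+1)D$. If $C$ is the doubling constant of that ball, then
$$\lambda(K)\le\lambda(z+2^jE)\le C^j\lambda(z+E)\le C^j\lambda(K').\qquad\square$$

## 3. Proof of the theorem

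Let $G$ be the set of points $x$ at which $u$ is differentiable and $\nabla u(x)\in\overline Y$. Since $\mu(G)=1$, we have $X\subset\overline G$, and $\nabla u(G)$ is dense in $\overline Y$. By (F1), $u$ is finite on $X$.

If the theorem fails, then $u$ is affine on a segment $[m-e,m+e]\subset X$ with $e\neq0$. By (F2), passing to the lower semicontinuous envelope changes nothing near points of $X\cup G$. So we assume that $u$ is lower semicontinuous.

### Step 1. Choice of origins

Take $x_j\in G$ with $x_j\to m$. By (F2), a subsequence of $\nabla u(x_j)$ converges to a subgradient $p\in\overline Y$ of $u$ at $m$. Subtract $u(m)+p\cdot(x-m)$ from $u$, and translate $\nu$ and $Y$ by $-p$. Now $0\in\overline Y$, $u\ge0$, and the closed set $\Sigma=\{u=0\}$ contains $m$ and $m\pm e$.

The Legendre transform
$$v(y)=\sup_x\,\{x\cdot y-u(x)\}$$
is convex and lower semicontinuous. It is finite on $\nabla u(G)$, so it is finite and continuous on $Y$ by (F1) and (F2).

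Fix $q\in Y$ with $q\cdot e\ne0$. There are $r>0$ and $M$ such that $v(y)\le M$ for $|y-q|\le r$. Hence $u(x)-q\cdot x\ge r|x|-M$, and so
$$\text{every sublevel set of } u(x)-q\cdot x \text{ is compact.}\tag{1}$$
In particular, $q\cdot x$ attains its maximum over $\Sigma$. Move the origin of the $x$-space to a maximum point. This preserves (1) and changes $v$ by a linear function. We now have
$$u\ge0,\qquad v\ge0,\qquad u(0)=v(0)=0,\qquad q\cdot x\le0\ \text{ on }\Sigma .$$

For $0<t\le1$, the sets $S_t=\{x: u(x)\le t\,q\cdot x\}$ contain $0$ and decrease to a subset of $\Sigma$ as $t\downarrow0$. They are compact by (1), so $\max_{S_t}q\cdot x\to0$. Since $t\,q\cdot x-u(x)<0$ outside $S_t$,
$$0\le v(tq)\le t\max_{x\in S_t}q\cdot x=o(t)\qquad\text{as }t\downarrow0.\tag{2}$$

Finally, let $x\in G$ and $y=\nabla u(x)$. Then $u(x)+v(y)=x\cdot y$, and $x$ is a subgradient of $v$ at $y$. Since $u,v\ge0$, for every $w\in\mathbb R^n$ we have
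$$\max\{u(x),v(y)\}\le x\cdot y,\qquad w\cdot y\le u(x+w),\qquad w\cdot x\le v(y+w).\tag{3}$$

### Step 2. Two convex bodies and their copies

Let $U\subset X$ be a closed ball with center $m$ and radius $\rho>0$. By (F2) and (1), there is a closed ball $D$, with center $0$ and radius $R$, whose interior contains
$$m\pm e,\qquad q,\qquad \nabla u(U\cap G),\qquad \{x:u(x)-q\cdot x\le2\}.$$
Fix $0<\theta\le\frac13$ with $3\theta R\le\rho$. Let $c\in(0,1)$ be a constant for which the Lemma holds in $D$, for both $\mu$ and $\nu$, with each of the ratios $\sigma=\theta,\ \theta/4,\ 1/4$. Fix an integer $k\ge1$ with
$$(1-c)^k<c^2 .$$
By (2), we can then fix $h\in(0,1)$ so small that
$$tq\in Y\cap\operatorname{int}D\quad\text{and}\quad v(tq)<h\qquad\text{whenever }\ 0<t\le h\max\Big\{1,\frac{3^k}{|q\cdot e|}\Big\}.\tag{4}$$
Here $tq\in Y$ follows from (F1), because $0\in\overline Y$ and $q\in Y$.

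Define
$$
\begin{aligned}
A&=\{x\in D: u(x)\le\theta h\}, &\qquad A'&=(1-2\theta)m+\theta A,\\
B&=\{y\in D\cap\overline Y: v(y)\le h\}, &\qquad B'&=\tfrac\theta4\,(hq+B).
\end{aligned}
$$
The sets $A$ and $B$ are compact and convex, and both contain $0$. By continuity, $A$ contains a neighborhood of $m$ and $B$ contains a neighborhood of $hq$. So both are convex bodies, and $\nu(B)>0$.

By convexity, $A'\subset(1-\theta)A\subset A$ and $B'\subset B\subset\operatorname{spt}\nu$. Every point of $A'$ is within $3\theta R$ of $m$, so $A'\subset U\subset\operatorname{spt}\mu$. The Lemma gives
$$\mu(A')\ge c\,\mu(A),\qquad \nu(B')\ge c\,\nu(B).\tag{5}$$

For $s>0$, consider the slab
$$L(s)=\{y\in B:|e\cdot y|\le s\}.$$
It is a convex body, since it contains $\varepsilon B$ for small $\varepsilon>0$.

### Step 3. The slab $L(h)$ has large mass

Let $x\in G$ and $y=\nabla u(x)$.

**(a) If $x\in A'$, then $y\in L(h)$.**

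Write $x=(1-2\theta)m+\theta a$ with $a\in A$. Since $0$, $m$ and $m\pm e$ belong to $A$, so do the points
$$(1+\theta)x\in(1-\theta^2)A\qquad\text{and}\qquad x\pm\theta e=(1-3\theta)m+\theta(m\pm e)+\theta a .$$
Thus $u\le\theta h$ at these three points. Applying (3) with $w=\theta x$ and with $w=\pm\theta e$ gives
$$v(y)\le x\cdot y\le h\qquad\text{and}\qquad|e\cdot y|\le h .$$
Also $y\in D\cap\overline Y$, because $x\in U\cap G$. Hence $y\in L(h)$.

**(b) If $y\in B'$, then $x\in A$.**

Write $y=\frac\theta4(hq+b)$ with $b\in B$. Recall that $v$ is convex, with $v(0)=0$, $v(hq)\le h$ and $v(b)\le h$. Applying (3) with $w=y$ and with $w=-\frac{\theta h}4q$ gives
$$u(x)\le x\cdot y\le v(2y)\le\theta h\qquad\text{and}\qquad -\tfrac{\theta h}4\,q\cdot x\le v\big(\tfrac\theta4b\big)\le\tfrac{\theta h}4 .$$
Thus $u(x)-q\cdot x\le\theta h+1\le2$, so $x\in D$. Hence $x\in A$.

Since $(\nabla u)_\#\mu=\nu$, (a) gives $\nu(L(h))\ge\mu(A')$ and (b) gives $\mu(A)\ge\nu(B')$. Together with (5), this yields
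$$\nu(L(h))\ \ge\ \mu(A')\ \ge\ c\,\mu(A)\ \ge\ c\,\nu(B')\ \ge\ c^2\,\nu(B).\tag{6}$$

### Step 4. The slab $L(h)$ has small mass

Let $0<s\le3^kh$. By (4), the point $y_s=sq/|q\cdot e|$ belongs to $B$, and $|e\cdot y_s|=s$. The set
$$\tfrac34y_s+\tfrac14L(s)$$
lies in $L(s)$ by convexity, so by the Lemma its measure is at least $c\,\nu(L(s))$. It is disjoint from $L(s/3)$, because $|e\cdot y|\ge\frac34s-\frac14s=\frac s2$ on it. Therefore
$$\nu(L(s/3))\le(1-c)\,\nu(L(s)).$$
Applying this with $s=3h,9h,\dots,3^kh$, and recalling that $\nu(B)>0$, we get
$$\nu(L(h))\le(1-c)^k\,\nu(B)<c^2\,\nu(B).$$
This contradicts (6) and proves the theorem. $\blacksquare$

## 4. Bounded densities

Lebesgue measure restricted to an arbitrary open set need not be doubling on ellipsoids. The proof nevertheless covers such sources, and for bounded densities it does not need John's lemma.

**Proposition.** *Let $X$ be open, let $Y$ be open and convex, and let $\mu=f\,dx$ and $\nu=g\,dy$ be probability measures. Suppose that:*

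- *$f$ is bounded on bounded subsets of $\mathbb R^n$ and bounded away from zero on compact subsets of $X$;*
- *$g$ vanishes outside $Y$ and is bounded away from zero and infinity on bounded subsets of $Y$.*

*Then every potential from $\mu$ to $\nu$ is strictly convex in $X$.*

*Proof.* We have $X\subset\operatorname{spt}\mu$ and $\operatorname{spt}\nu=\overline Y$. Section 3 uses doubling only through the Lemma, applied to $\mu$ with $K\subset D$ and $K'\subset U$, and to $\nu$ with $K'\subset K\subset D\cap\overline Y$. Since $|K'|=\sigma^n|K|$ and $|\partial Y|=0$, the conclusion of the Lemma holds in these two situations with the constants
$$\sigma^n\,\frac{\inf_Uf}{\sup_Df}\qquad\text{and}\qquad\sigma^n\,\frac{\inf_{D\cap Y}g}{\sup_{D\cap Y}g}.$$
The rest of the proof is unchanged. $\square$

This contains Caffarelli's strict convexity theorem [3] and, for $n\ge3$, the strict convexity established in [5].
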